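\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[Fixed point sets of Hamiltonian circle actions]{On the fixed point sets of Hamiltonian circle actions with arbitrary weights on 6-dimensional symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Hamiltonian circle actions on closed symplectic 6-manifolds whose fixed components are points or surfaces. H.~Li studied which fixed point data can be realized when the action is semi-free and $\dim H^2(M)<3$. We drop both assumptions and determine exactly which fixed point sets, indices and twist types occur. All of them occur on smooth projective threefolds. The Chern number at the minimum is arbitrary as soon as there is a non-extremal fixed surface. The obstructions come from a concavity theorem for the least area of a uniruled class of the reduced space.
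\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,\omega)$ is a closed connected symplectic 6-manifold with an effective Hamiltonian $S^1$ action, and every component of the fixed point set is a point or a surface. We ask which fixed point sets are possible. We make no assumption on the weights of the action or on the Betti numbers of $M$.

The fixed components are the critical manifolds of the moment map $\phi$. This is a perfect Morse--Bott function with even indices, and it has just one locally minimal and one locally maximal component. We call the other components \emph{interior}. An interior fixed point which is isolated has index 2 or 4. An interior fixed surface $F$ has index 2 and normal weights $(-a_F,b_F)$, where $a_F,b_F$ are coprime positive integers. The following notions are taken from \cite{L1,L2}.

\begin{definition}
The \textbf{fixed point data} consists of the diffeomorphism types and the indices of the fixed components and, if the minimum is a surface, the first Chern number $b_{min}$ of its normal bundle.
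\end{definition}

If there are no isolated fixed points, the spaces underlying the non-extremal reduced spaces are all identified with one another (see Section~\ref{sec:models}). Near each end of $\phi(M)$ they are $S^2$ bundles over the extremal surface.

\begin{definition}
An action without isolated fixed points has a \textbf{twist} if the fibers of these two $S^2$ bundles are not homologous.
\end{definition}

Our starting point is the following result of H.~Li.

\begin{theorem}[\cite{L1,L2}]\label{thm1}
Suppose that the action is semi-free and that $\dim H^2(M)<3$. Up to reversing the action, the fixed components are as follows, with the minimum listed first and the maximum last:
\begin{enumerate}
\item[(1)] point, sphere, point;
\item[(2)] point, two spheres, point;
\item[(3)] sphere, sphere, point of index 4, point;
\item[(4)] two spheres;
\item[(5)] sphere, points of index 2 and 4, sphere;
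\item[(6a)] surfaces of genus $g,g_1,g$, without a twist;
\item[(6b)] three spheres, with a twist.
\end{enumerate}
Each type exists, with the values of $b_{min}$ listed in \cite{L1}, provided that $1+g_1-2g>0$ in type {\rm(6a)}.
\end{theorem}

Later work has relaxed one hypothesis or the other. Cho, Hwang and Suh \cite{CHS} treated semi-free actions without isolated fixed points. They showed that at most four fixed surfaces have positive genus, and at most one if the extrema are spheres. Tolman \cite{To} and McDuff \cite{Mc3} treated arbitrary weights when $\dim H^2(M)=1$. Lindsay and Panov \cite{LP} allowed arbitrary weights and Betti numbers when the extrema have genus $g>0$. They constructed an invariant 4-dimensional ``symplectic fibre'' which controls the fixed surfaces of positive genus. In particular, they showed that all fixed surfaces have genus $0$ or $g$ unless the weights at the extrema are $\pm1$. Their construction uses $g>0$ in an essential way.

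We write $n_2$ and $n_4$ for the numbers of isolated fixed points of index 2 and 4. We write $s$ for the number of interior fixed spheres, and $k$ for the number of interior fixed surfaces of positive genus. Here is our main result.

\begin{theorem}\label{thm2}
The fixed point set of $M$, with its indices, is of one of the following types.
\begin{enumerate}
\item[(A)] Both extrema are points, $k=0$, $n_2=n_4$, and $s+n_2\geq1$.
\item[(B)] Up to reversing the action, the minimum is a sphere, the maximum is a point, $k=0$, and $n_4=n_2+1$.
\item[(C)] Both extrema are spheres, $n_2=n_4$, and the $k\geq0$ surfaces of positive genus all have the same genus.
\item[(D)] Both extrema have genus $g\geq1$, $n_2=n_4$, $k\geq1$, and the $k$ surfaces all have the same genus $h\geq 2g-1$.
\item[(E)] Both extrema have genus $g\geq2$, $n_2=n_4$, $k\geq1$, and the $k$ surfaces all have genus $g$. If $k=1$ and $n_2=0$, then $s=0$.
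\end{enumerate}
When there are no isolated fixed points, a twist requires that all fixed components be spheres, and the absence of a twist requires that $k+s\geq1$.

Conversely, every fixed point set and twist type allowed by these conditions is realized by a $\C^*$ action on a smooth projective threefold. If the minimum is a surface and $k+s\geq1$, then $b_{min}$ can in addition be any prescribed integer.
\end{theorem}

From now on $g$ denotes the genus of the minimum, with $g=0$ for a point.

\begin{corollary}\label{cor}
{\rm(i)} If one of the extrema is a point, then $M$ has no rational cohomology in odd degrees.

{\rm(ii)} Suppose that some fixed surface has genus $h\notin\{0,g\}$. Then both extrema are surfaces with normal weights $\pm1$. The interior surfaces of positive genus have weights $(-q_{i-1},q_i)$, $1\leq i\leq k$, where
\[
\frac01=\frac{p_0}{q_0}<\frac{p_1}{q_1}<\dots<\frac{p_k}{q_k}=\frac11,\qquad p_iq_{i-1}-p_{i-1}q_i=1 .
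\]
Every such sequence occurs for every $h\geq\max(1,2g-1)$.
\end{corollary}

\begin{remark}\label{rem:limits}
Theorem~\ref{thm2} leaves one part of the fixed point data undetermined: the range of $b_{min}$ when the minimum is a sphere and there is no interior fixed surface. In that case $b_{min}$ need not be arbitrary (see Remark~\ref{rem:bmin}), and we do not know its exact range.
\end{remark}

\begin{remark}
The case $h=2g-1$ occurs already for semi-free actions with $\dim H^2(M)=2$; see Example~\ref{ex:quadric}. So the strict inequality stated as a necessary condition in Corollary~1 of \cite{L2} has to be relaxed to $1+g_1-2g\geq0$. The surfaces responsible are unramified bisections of ruled surfaces, which are well known; compare \cite{Sm}.
\end{remark}

\begin{remark}
Fixed components of dimension 4 must be excluded. Let $\C^*$ act on $\CP^3$ with weights $(0,1,1,1)$, and successively blow up smooth curves in the fixed plane. The minimum remains a point, while fixed curves of many different genera appear.
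\end{remark}

The main new obstructions are those in the case $g=0$, that is, in types (A), (B) and (C). The restrictions on the genera in (D) and (E) are essentially contained in \cite{LP}, although we obtain them by the same argument as the others. We consider the least area $w(t)$ of a uniruled class of the reduced space at level $t$. We prove that $w$ is concave and that its slope lies in $[-1,1]$. A fixed surface of genus $h\notin\{0,g\}$ belongs to a chain of such surfaces which lowers the slope by at least 2, so nothing else may lower it at all.

Several ingredients come from earlier work. Resolutions of symplectic 4-orbifolds were constructed in \cite{NP,Ch,LP}, and they were used to pass critical levels in \cite{Mc3,LP}. Uniruled classes of least area appear in \cite{LR}. A related concavity, that of the logarithm of the volume of the reduced space, is due to Lin \cite{Lin}.

\section{Smooth models of the reduced spaces at regular and critical levels}\label{sec:models}

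We take $S^1=\R/\Z$, so that $x_j=\pi|z_j|^2$ generates the rotation of a complex coordinate $z_j$. We normalize $\phi(M)=[0,T]$ and write $(X_t,\omega_t)$ for the reduced space at $t$. On a closed oriented 4-manifold we identify $H_2$ with $H^2$.

Let $t$ be a regular value. Then $X_t$ is a symplectic orbifold. It has Darboux charts $B/\Gamma$, where $B\subset\C^2$ is a ball and $\Gamma$ is a cyclic group of diagonal matrices. A \emph{marking} of $X_t$ consists of the following.
\begin{itemize}
\item Finitely many marked points, and finitely many marked curves, which are closed connected embedded symplectic 2-suborbifolds. Together they contain all points with non-trivial isotropy. Away from the marked points, the marked curves are disjoint and the isotropy is constant along each of them.
\item A chart as above centered at each marked point, in which the marked curves are coordinate axes.
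\item Near each marked curve $C$, a function $\rho_C\geq0$ which vanishes on $C$ and generates an effective circle action rotating the normal discs. In each chosen chart it is a multiple of $x_1$ or $x_2$.
\end{itemize}
Markings exist by the equivariant Darboux theorem and the relative symplectic neighborhood theorem.

In the chart at a marked point the torus $T^2/\Gamma$ acts, and its moment image is the tip of a wedge. Choose a regular subdivision of the dual cone. This is a sequence of lattice vectors $v_0,\dots,v_{r+1}$, running from one edge of the cone to the other, in which any two consecutive vectors form a lattice basis. Let $\rho_i\geq0$ be the Hamiltonian of $v_i$ which vanishes at the center. For $1\leq i\leq r$, perform the symplectic cut \cite{Le} which keeps $\{\rho_i\geq\epsilon_i\}$. Along each marked curve, perform the cut which keeps $\{\rho_C\geq\epsilon_C\}$. We call the numbers $\epsilon$ the \emph{depths}. We take them small, and such that each cut contributes an edge to the moment image in every chart which it meets. The admissible depths form a convex set with $0$ in its closure.

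All corners now satisfy Delzant's condition. So the result is a smooth symplectic 4-manifold $(W,\omega_W)$, which we call a \emph{model} of $X_t$. The cuts produce a union $\Delta=\bigcup C_i$ of embedded symplectic surfaces which cross $\omega_W$-orthogonally. There is one surface for each marked curve, and there is a chain of spheres, possibly empty, for each marked point. Collapsing the chains gives a map $\psi:W\to X_t$, well defined up to homotopy. Put $\Omega(t)=\psi^*[\omega_t]$. If $\epsilon_i$ is the depth of the cut which produces $C_i$, then
\begin{equation}\label{eq:class}
[\omega_W]=\Omega(t)-\sum_i\epsilon_iC_i .
\end{equation}
Indeed, the derivative of $[\omega_W]$ with respect to $\epsilon_i$ is $-C_i$ by \cite{DH}, and $[\omega_W]$ tends to $\Omega(t)$ as the depths tend to $0$.

\begin{lemma}\label{lem:regular}
Any two models of $X_t$ are related by symplectic deformations, blow-ups and blow-downs, compatibly with the maps $\psi_*$ on $H_2$. For $t'$ near $t$, any model of $X_t$ deforms to a model of $X_{t'}$, and $\Omega(t')$ is an affine function of $t'$.
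\end{lemma}

\begin{proof}
Changing the depths is a deformation. Inserting the vector $v_i+v_{i+1}$ is a blow-up, and every regular subdivision arises from the minimal one by such insertions. A marked curve with trivial generic isotropy can be forgotten by letting its depth decrease to $0$, which is a deformation. After that, a superfluous marked point can be forgotten, since its minimal subdivision is trivial. So we may assume that the two markings have the same points and curves, and that the subdivisions are minimal.

The centralizer of $\Gamma$ in $Sp(4,\R)$ is connected, and so is the space of compatible Hermitian structures on the symplectic normal bundle of a marked curve. Apply the Darboux and neighborhood theorems with a parameter. After shrinking the neighborhoods, and possibly interchanging the coordinates in some charts, the two markings are then joined by a path of markings. This path gives a deformation of the models.

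For the same reason, a marking extends to the smooth family of symplectic orbifolds $X_{t'}$. The last assertion is the Duistermaat--Heckman theorem.
\end{proof}

The next lemma replaces the wall crossing formulas of \cite{GS} which are used in the semi-free case.

\begin{lemma}\label{lem:critical}
Let $c\in(0,T)$ be a critical value. There are a closed 4-manifold $W$, a deformation class of symplectic forms on it, and a union of surfaces $\Delta\subset W$, with the following properties.
\begin{enumerate}
\item[(a)] For all $t\neq c$ near $c$, $W$ is deformation equivalent to a model of $X_t$. The class $\Omega(t)\in H^2(W;\R)$ extends continuously to $t=c$.
\item[(b)] $\Omega(c)^2>0$. Moreover, $\Omega(c)$ is a limit of classes of forms in the deformation class for which the components of $\Delta$ are symplectic and cross orthogonally.
\item[(c)] Each fixed surface $F$ at level $c$ gives a component $D_F\cong F$ of $\Delta$, disjoint from the others, with $\Omega(c)\cdot D_F=\int_F\omega$. Each isolated fixed point $P$ at level $c$ gives a non-empty chain of spheres in $\Delta$. We have
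\begin{equation}\label{eq:wall}
\Omega'(c-)-\Omega'(c+)=\sum_F\frac{D_F}{a_Fb_F}+\sum_PZ_P ,
\end{equation}
where $Z_P$ is a combination of all the spheres in the chain of $P$, with strictly positive coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
We cut so that the fixed points at level $c$ are removed.

Let $P$ have weights $\lambda\in\Z^3$. In an equivariant Darboux ball, $\phi=c+\langle\lambda,x\rangle$. The corresponding part of $X_t$ is toric, and its moment image is the part near the origin of
\[
\Pi_t=\{x\in\R^3_{\geq0}:\langle\lambda,x\rangle=t-c\}.
\]
The entries of $\lambda$ have both signs. Hence the images in $\Z^3/\Z\lambda$ of the basis vectors $e_1,e_2,e_3$ span a strictly convex cone $\sigma$, and one of them lies in its interior. Choose a regular subdivision of $\sigma$ which contains the ray of that vector. Lift its generators to vectors $v_i\in\R^3$, taking multiples of basis vectors for the two edges of $\sigma$. By linear programming duality,
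\[
h_i(t):=\min_{x\in\Pi_t}\langle v_i,x\rangle=\max\{\tau(t-c):\ v_i-\tau\lambda\in\R^3_{\geq0}\}.
\]
So the slope of $h_i$ increases at $c$ by the length of the interval of admissible $\tau$. This length is positive for each interior ray, because such a ray has a lift with three positive coordinates. For the two edges, $h_i=0$. Cut along every interior ray, keeping $\{\langle v_i,x\rangle\geq\epsilon_i\}$, where $\epsilon_i$ is independent of $t$. Do the same for an edge of $\sigma$ if the corresponding coordinate plane has non-trivial isotropy.

Let $F$ have weights $(-a,b)$. A neighborhood of $F$ is a neighborhood of the zero section in a sum of two Hermitian line bundles, and there $\phi=c-ax_1+bx_2$. Choose integers $p,q$ with $bp+aq=1$. Then $px_1+qx_2$ generates an effective circle action on this part of $X_t$. Its minimum $h(t)$ equals $-p(t-c)/a$ for $t\leq c$ and $q(t-c)/b$ for $t\geq c$. So the slope of $h$ increases at $c$ by $1/(ab)$. Cut, keeping $\{px_1+qx_2\geq\epsilon\}$. This produces $D_F$.

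Away from these fixed components, the $X_t$ form a smooth family of orbifolds for $t$ near $c$. Extend the circle actions just used to markings which depend smoothly on $t$. Make the remaining cuts with constant depths, and put $h_i=0$ for them.

If $|t-c|$ is small compared with the $\epsilon_i$, the fixed components are cut away and the combinatorial types of the moment images do not depend on $t$. We therefore get a smooth family of symplectic manifolds $(W,\omega_{W,t})$, which includes $t=c$. For $t\neq c$, this manifold is obtained from $X_t$ by cuts of depths $\epsilon_i-h_i(t)$. Scaling these depths down deforms it to a model of $X_t$. As in \eqref{eq:class},
\[
\Omega(t)=[\omega_{W,t}]+\sum_i(\epsilon_i-h_i(t))\,C_i .
\]
Since $[\omega_{W,t}]$ is smooth in $t$, this proves (a) and \eqref{eq:wall}. Finally, take $t=c$ and scale the $\epsilon_i$ to $0$. Then $[\omega_{W,c}]$ tends to $\Omega(c)$, the volume of $W$ tends to that of $X_c$, and the area of $D_F$ tends to that of $F$.
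\end{proof}

Suppose that there are no isolated fixed points. Every component of $M^{\Z_m}$, $m\geq 2$, contains a fixed surface. So it is either that surface or 4-dimensional. It follows that the curves of non-trivial isotropy in $X_t$ are disjoint and have constant isotropy, so no marked points are needed. Then $W$ is just the space underlying $X_t$, and the two lemmas identify these spaces for all $t\in(0,T)$. This is the identification used in the definition of a twist.

\section{Rational and ruled manifolds, their uniruled classes, and their symplectic submanifolds}

Let $W$ be a closed connected symplectic 4-manifold with canonical class $K=-c_1$.

\begin{definition}
$\U(W)$ is the set of classes $A\in H_2(W;\Z)$ with $c_1(A)\geq2$ for which the genus $0$ Gromov--Witten invariant with $c_1(A)-1$ point constraints is non-zero.
\end{definition}

We use two known results. In both, almost complex structures are compatible with the symplectic form.

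\begin{theorem}[\cite{Mc1,Mc2}; see Chapter 7 of \cite{W}]\label{thm:mcduff}\
\begin{enumerate}
\item[(a)] $\U(W)$ is invariant under symplectic deformation. If $A\in\U(W)$, then for every $J$ and every point of $W$, a connected nodal $J$-curve of genus $0$ and class $A$ passes through that point. If all simple $J$-spheres are regular, then $A$ is represented by a simple $J$-sphere.
\item[(b)] For every $J$, the class of a simple $J$-sphere with $c_1\geq2$ lies in $\U(W)$.
\item[(c)] If $\U(W)\neq\emptyset$, then $W$ is $\CP^2$ or a blow-up, at zero or more points, of an $S^2$ bundle over a closed surface.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Ta,LL}]\label{thm:taubes}
Suppose that $b_1(W)=0$ and $b^+(W)=1$, and let $e$ be an integral class with $e^2-K\cdot e\geq0$. Then for every $J$, one of the classes $e$ and $K-e$ is represented by a $J$-curve. This curve may be empty, reducible or multiply covered.
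\end{theorem}

By the adjunction inequality, every $A\in\U(W)$ satisfies $A^2\geq c_1(A)-2\geq0$. If $\U(W)\neq\emptyset$, then $b^+(W)=1$, and $\U(W)$ lies in the closure of the forward cone $\{\Omega:\Omega^2>0,\ \Omega\cdot[\omega_W]>0\}$. Hence we have the following finiteness property.
\begin{itemize}
\item[($*$)] If $\Omega$ ranges over a compact subset of the forward cone and $R\in\R$, then only finitely many $A\in\U(W)$ satisfy $\Omega\cdot A\leq R$ for some such $\Omega$.
\end{itemize}

\begin{lemma}\label{lem:blowup}
Let $\beta:W'\to W$ be a blow-up at a point, and regard $H_2(W)$ as a subgroup of $H_2(W')$. Then $\U(W)\subset\U(W')$ and $\beta_*\U(W')=\U(W)$.
\end{lemma}

\begin{proof}
Up to deformation, the blow-up is small and takes place at any point we like. Represent $A\in\U(W)$ by a simple sphere and blow up away from it. Theorem~\ref{thm:mcduff}(b) gives $A\in\U(W')$.

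Now choose $J$ standard near the blown-up point and generic elsewhere, and lift it to $J'$ on $W'$. All simple $J'$-spheres are regular, so any $A'\in\U(W')$ is represented by one. This is not the exceptional sphere $E$. Its image in $W$ is therefore a simple $J$-sphere, with Chern number $c_1(A')+A'\cdot E\geq2$. So $\beta_*A'\in\U(W)$.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $W$, $\Delta$ and $\Omega=\Omega(c)$ be as in Lemma~\ref{lem:critical}, and suppose that $\U(W)\neq\emptyset$. Among the classes $A\in\U(W)$ which minimize $\Omega\cdot A$, there is one with $A\cdot C\geq0$ for every component $C$ of $\Delta$.
\end{lemma}

\begin{proof}
Take forms $\omega_n$ as in Lemma~\ref{lem:critical}(b) with $[\omega_n]\to\Omega$. By ($*$), after passing to a subsequence, a single class $A$ has least $\omega_n$-area in $\U(W)$ for every $n$. This class also minimizes $\Omega\cdot A$.

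Fix $n$. Choose an $\omega_n$-compatible $J$ for which $\Delta$ is holomorphic and which is generic outside $\Delta$. Simple spheres not contained in $\Delta$ are regular, so only countably many of them have $c_1\leq1$. Choose a point $x$ which lies neither on these nor on $\Delta$, and take a nodal curve of genus $0$ and class $A$ through $x$. A non-constant component through $x$ covers a simple sphere $S$ with $c_1(S)\geq2$. Thus $[S]\in\U(W)$. Since $A$ has least area, $S$ is covered once and there is no other non-constant component. So $A=[S]$. As $S\not\subset\Delta$, positivity of intersections gives the lemma.
\end{proof}

\begin{lemma}\label{lem:genus}
Suppose that $\U(W)\neq\emptyset$ and $b_1(W)=2g$. Let $D\subset W$ be a connected embedded symplectic surface of genus $h$.
\begin{enumerate}
\item[(a)] If $g=0$ and $h\geq1$, then $A\cdot D\geq2$ for all $A\in\U(W)$.
\item[(b)] If $g\geq1$, then $\U(W)$ consists of the fiber class $f$ alone. If $h=0$, then $f\cdot D=0$. If $h\geq1$, then either $f\cdot D=1$ and $h=g$, or $f\cdot D\geq2$ and $h\geq2g-1$.
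\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $e=K+D$. Then $e^2-K\cdot e=2h-2\geq0$, and $K-e=-D$ has negative area. By Theorem~\ref{thm:taubes}, $K+D$ is represented by a $J$-curve. For generic $J$, the class $A$ is represented by an irreducible $J$-curve, and $A^2\geq0$. So $A\cdot(K+D)\geq0$, which gives $A\cdot D\geq c_1(A)\geq2$.

(b) The number $f\cdot D$ is the degree of the projection of $D$ to the base, which is a surface of genus $g$. A map from a sphere to the base has degree $0$. This settles the case $h=0$, and it shows that $A\cdot f=0$ for $A\in\U(W)$. Since $A^2\geq0$ and $b^+=1$, the class $A$ is a multiple of $f$. Then $0=A^2\geq c_1(A)-2\geq 0$ gives $A=f$.

Let $h\geq1$, and choose $J$ for which $D$ is holomorphic. A nodal curve of genus $0$ and class $f$ passes through a point of $D$, and $D$ is not one of its components. So $f\cdot D\geq1$. Kneser's inequality \cite{Kn} for maps between surfaces gives
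\[
h-1\geq(f\cdot D)(g-1).
\]
If $f\cdot D\geq2$, it follows that $h\geq2g-1$. If $f\cdot D=1$, it follows that $h\geq g$. In this case $D=D_0-\sum m_iE_i$, where $D_0$ is the class of a section of the $S^2$ bundle and the $E_i$ are the exceptional classes. Adjunction gives $2h-2=2g-2-\sum m_i(m_i-1)$, so $h\leq g$.
\end{proof}

\section{A concave function on the image of the moment map}

To an extremal fixed component we attach a number $\kappa\in(0,1]$. It is $1/(ab)$ for a surface with weights $\pm(a,b)$, and $1/\max_j a_j$ for a point with weights $\pm(a_1,a_2,a_3)$. Thus $\kappa=1$ exactly when all the normal weights are $\pm1$. We write $\kappa_{min}$ and $\kappa_{max}$ for the two values.

\begin{lemma}\label{lem:ends}
For small $t>0$ there are a model $W$ of $X_t$ with $b_1(W)=2g$ and a class $A\in\U(W)$ with $\Omega(t)\cdot A\leq\kappa_{min}t$. If the minimum is a surface, we can take for $W$ an $S^2$ bundle over it and for $A$ the fiber class, and then equality holds. The corresponding statement holds near the maximum.
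\end{lemma}

\begin{proof}
If the minimum is a surface, then $X_t$ fibers over it. The fibers are weighted projective lines with moment segment $\{ax_1+bx_2=t\}$, so their area is $t/(ab)$. Cutting along the two sections $x_1=0$ and $x_2=0$ gives the model.

If the minimum is a point, then $X_t$ is a weighted projective plane, and we take for $W$ a smooth toric surface. Let $a_j$ be the largest weight. Complexify the circle action generated by $x_j$, and let $A$ be the class of the closure of a generic orbit. This rational curve meets the toric boundary, which is anticanonical, at both of its ends. So $c_1(A)\geq2$ and $A\in\U(W)$. Its area is at most the oscillation of $x_j$, which is at most $t/a_j$. Now let the depths tend to $0$.
\end{proof}

By Lemmas~\ref{lem:regular}, \ref{lem:critical}, \ref{lem:blowup} and \ref{lem:ends}, every model $W$ at every level has $\U(W)\neq\emptyset$ and $b_1(W)=2g$. For $t\in(0,T)$, define
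\[
w(t)=\min_{A\in\U(W)}\Omega(t)\cdot A>0 .
\]
At a critical value we use the manifold $W$ of Lemma~\ref{lem:critical}. At a regular value we have $\Omega(t)\cdot A=\langle[\omega_t],\psi_*A\rangle$. So $w(t)$ is independent of the model, by Lemmas~\ref{lem:regular} and \ref{lem:blowup}. By ($*$), $w$ is locally the minimum of finitely many of the functions $\Omega(t)\cdot A$. In particular it is continuous and piecewise affine. Put
\[
\delta(t)=w'(t-)-w'(t+).
\]
For an interior fixed surface $F$ of genus $h$, put
\[
d(F)=\begin{cases}0&\text{if } h=0,\\ 1&\text{if } h=g\geq1,\\ 2&\text{if } h\notin\{0,g\}.\end{cases}
\]

\begin{theorem}\label{thm:concave}
The function $w$ is concave, and $-\kappa_{max}\leq w'\leq\kappa_{min}$. For every $t\in(0,T)$,
\begin{equation}\label{eq:drop}
\delta(t)\geq\sum_{\phi(F)=t}\frac{d(F)}{a_Fb_F}.
\end{equation}
Consequently, summing over all interior fixed surfaces,
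\begin{equation}\label{eq:budget}
\sum_F\frac{d(F)}{a_Fb_F}\leq\sum_t\delta(t)\leq\kappa_{min}+\kappa_{max}\leq2 .
\end{equation}
If $g\geq1$, then moreover
\begin{equation}\label{eq:exact}
\sum_F\frac{f\cdot D_F}{a_Fb_F}=\kappa_{min}+\kappa_{max}.
\end{equation}
\end{theorem}

\begin{proof}
Near a regular value, $w$ is a minimum of affine functions, so $\delta\geq0$ there.

Let $c$ be a critical value, and let $A\in\U(W)$ be any class with $\Omega(c)\cdot A=w(c)$. Then $w(t)\leq\Omega(t)\cdot A$ near $c$, with equality at $c$. Hence $w'(c-)\geq\Omega'(c-)\cdot A$ and $w'(c+)\leq\Omega'(c+)\cdot A$. By \eqref{eq:wall},
\begin{equation}\label{eq:anyA}
\delta(c)\geq\sum_F\frac{A\cdot D_F}{a_Fb_F}+\sum_PA\cdot Z_P .
\end{equation}
Take for $A$ the class given by Lemma~\ref{lem:minimal}. Then all the terms are non-negative, and $A\cdot D_F\geq d(F)$ by Lemma~\ref{lem:genus}. This proves \eqref{eq:drop}, and hence the concavity.

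Since $w$ is concave and positive, Lemma~\ref{lem:ends} gives $w'(t\pm)\leq w(t)/t\leq\kappa_{min}$ for small $t$. So $w'\leq\kappa_{min}$ everywhere. In the same way, $w'\geq-\kappa_{max}$. This proves \eqref{eq:budget}.

If $g\geq1$, then $w=\Omega\cdot f$. Its slope is $\kappa_{min}$ near $0$ and $-\kappa_{max}$ near $T$. Also $f\cdot Z_P=0$, because $Z_P$ is a combination of spheres. So \eqref{eq:exact} follows from \eqref{eq:wall}.
\end{proof}

A single surface with large weights contributes little to \eqref{eq:budget}. The next lemma shows that it is always accompanied by others.

\begin{lemma}\label{lem:chain}
Let $F$ be a fixed surface of genus $h\notin\{0,g\}$. Then $F$ belongs to a sequence $F_1,\dots,F_r$ of interior fixed surfaces of genus $h$, on increasing levels, with weights $(-q_{i-1},q_i)$ and $q_0=q_r=1$. There are integers $p_0=0,p_1,\dots,p_r$ with $p_iq_{i-1}-p_{i-1}q_i=1$. In particular,
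\[
\sum_{i=1}^r\frac1{q_{i-1}q_i}=p_r
\]
is a positive integer.
\end{lemma}

\begin{proof}
Let $F$ have weights $(-a,b)$, and suppose that $b>1$. The component $N$ of $M^{\Z_b}$ containing $F$ is a closed Hamiltonian 4-manifold with minimum $F$. Since all indices are even, both extrema of $N$ have the same first Betti number as $N$. So the maximum $F'$ of $N$ is a fixed surface of genus $h$. As $h\neq g$, it is interior in $M$, and its weights have the form $(-b,b')$. The group $\Z_b$ acts on the normal line bundle of $N$ by a single character, so $b'\equiv-a\pmod b$.

Continue upwards until the positive weight is $1$, and downwards until the negative weight is $-1$. This gives the sequence, and $m_i=(q_{i-1}+q_{i+1})/q_i$ is an integer for $0<i<r$. Put $p_0=0$, $p_1=1$ and $p_{i+1}=m_ip_i-p_{i-1}$. By induction, $p_iq_{i-1}-p_{i-1}q_i=1$. So the sum telescopes to $p_r/q_r=p_r$.
\end{proof}

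\section{Construction of the manifolds}\label{sec:constr}

All our examples are smooth projective threefolds with algebraic $\C^*$ actions. The circle then acts in a Hamiltonian way for any invariant K\"ahler form. We write $\PP(V)$ for the bundle of lines in $V$.

When a fixed point with weights $(\lambda_1,\lambda_2,\lambda_3)$ is blown up, the weights at the point corresponding to the first axis are $(\lambda_1,\lambda_2-\lambda_1,\lambda_3-\lambda_1)$. The same rule applies to the other axes, and to the normal weights of a blown-up fixed surface. This gives the following lemma.

\begin{lemma}\label{lem:moves}
Let $F$ be an interior fixed surface with weights $(-a,b)$.
\begin{enumerate}
\item[(a)] Blowing up a point of $F$ adds isolated fixed points with weights $(-a,a,a+b)$ and $(b,-b,-a-b)$. So $n_2$ and $n_4$ increase by one.
\item[(b)] Blowing up $F$ replaces it by two surfaces of the same genus, with weights $(-a,a+b)$ and $(-a-b,b)$.
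\item[(c)] If the maximum is a surface with weights $(-1,-1)$, blowing up one of its points adds one interior fixed sphere.
\end{enumerate}
The rest of the fixed point data, including $b_{min}$, is unchanged. \qed
\end{lemma}

In the first two examples, $\Sigma$ is a curve of genus $g$.

\begin{example}\label{ex:quadric}
Let $h\geq\max(0,2g-1)$. There is a connected double cover $\nu:C\to\Sigma$ of genus $h$, branched at $2(1+h-2g)$ points. For a line bundle $\mathcal L$ on $C$, put $V=(\nu_*\mathcal L)^*$. The evaluation map embeds $C$ in $\PP(V)$ as a bisection. So $C$ is the zero locus of a quadratic form $Q:\operatorname{Sym}^2V\to L$, for some line bundle $L$ on $\Sigma$. Write $L=L_1\otimes L_2$, and put
\[
M=\{[x:v:y]\in\PP(L_1\oplus V\oplus L_2):\ xy=Q(v)\}.
\]
This is smooth because $C$ is. Let $\C^*$ act on $(x,v,y)$ with weights $(-1,0,1)$. The action is semi-free. Its fixed components are the minimum $\PP(L_1)$, the curve $C$, and the maximum $\PP(L_2)$. The normal bundle of the minimum is $L_1^*\otimes V$, so $b_{min}=\deg V-2\deg L_1$. We can choose $L_1$ freely, and we can change the parity of $\deg V$ by changing $\deg\mathcal L$. So $b_{min}$ is arbitrary.
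\end{example}

\begin{example}\label{ex:bundles}
Let $L$ be a line bundle on $\Sigma$. In each of the following cases, $b_{min}=\deg L$ is arbitrary.

(a) Take $\PP(\OO\oplus L)\times\CP^1$, with weights $(0,1)$ on both factors. There are four fixed curves of genus $g$, and the maximum has weights $(-1,-1)$.

(b) Take $\PP(\OO\oplus L\oplus\OO)$, with weights $(0,1,2)$. There are three fixed curves of genus $g$.

(c) Blow up a point of the maximum in (b). This adds fixed points with weights $(-2,2,1)$ and $(-1,-1,1)$. Then blow up the second of these. It is replaced by a fixed sphere with weights $(-1,2)$ and a point with weights $(1,-2,-2)$. Altogether, one sphere, one point of index 2 and one point of index 4 have been added to (b).
\end{example}

In Examples~\ref{ex:quadric} and \ref{ex:bundles}, and in their blow-ups, there is an invariant map to $\Sigma$ for which both extrema are sections. So there is no twist, whenever the twist is defined.

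In the next two examples, $\C^*$ acts on $\CP^2$ by $[u_0:u_1:x]\mapsto[u_0:u_1:\zeta x]$. It fixes the line $\ell=\{x=0\}$ and the point $o=[0:0:1]$.

\begin{example}\label{ex:twist}
For $j,m\geq1$, let $E$ be the kernel of the surjection
\[
\OO(-j)^{\oplus2}\oplus\OO(-m)\to\OO,\qquad(v_0,v_1,y)\mapsto v_0u_0^j+v_1u_1^j+yx^m .
\]
Give $v_0,v_1$ weight $0$ and $y$ weight $-m$, and let $M=\PP(E)$. We have $E|_\ell=\OO(-2j)\oplus\OO(-m)$. So there are two fixed spheres over $\ell$, with weights $(1,m)$ and $(1,-m)$. The first is the minimum, and its normal bundle is $\OO(1)\oplus\OO(m-2j)$. The fiber over $o$ is fixed, with weights $(-1,-1)$, and it is the maximum. The number $b_{min}=1+m-2j$ takes all integer values.

The invariant map $[u_0:u_1]$ is defined away from the maximum, so it is defined on all the non-extremal reduced spaces. It has degree $0$ on the fibers near the minimum and degree $1$ on the fibers near the maximum. So there is a twist. The same argument applies after interior spheres are blown up.
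\end{example}

\begin{example}\label{ex:point}
For $j\in\Z$, let $M=\PP(\OO\oplus\OO(j))$ over $\CP^2$. Lift the action so that the normal bundle of the section $\PP(\OO)$ has weight $m>|j|$ over $\ell$. Its weight over $o$ differs from $m$ by $|j|$, so it is positive too. Over $\ell$ we find the minimum, which has $b_{min}=1+j$, and one interior sphere. Over $o$ we find a point of index 4 and an isolated maximum.
\end{example}

\section{Proof of Theorem~\ref{thm2}}

\begin{proof}
We prove that the conditions are necessary in Steps 1 to 5, and that they are sufficient in Step 6.

\medskip
\noindent\textbf{1. Betti numbers.}
Both extrema have the same first Betti number as $M$, so they have the same genus $g$. Let $\varepsilon_{min}$ be $1$ if the minimum is a surface and $0$ otherwise, and define $\varepsilon_{max}$ in the same way. Since $\phi$ is perfect,
\[
\varepsilon_{min}+n_2+s+k=b_2(M)=b_4(M)=\varepsilon_{max}+n_4+s+k .
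\]
This gives the relations between $n_2$ and $n_4$. Once we know that $k=0$ in type (A), the inequality $s+n_2\geq1$ follows from $b_2(M)\geq1$.

\medskip
\noindent\textbf{2. Surfaces of genus $h\notin\{0,g\}$.}
Suppose that there is such a surface, and let $F_1,\dots,F_r$ be the sequence given by Lemma~\ref{lem:chain}. It contributes $2p_r\geq2$ to the left side of \eqref{eq:budget}. So equality holds throughout \eqref{eq:budget}. We conclude that
\begin{itemize}
\item $p_r=1$, and $F_1,\dots,F_r$ are the only interior surfaces of positive genus;
\item $\kappa_{min}=\kappa_{max}=1$;
\item equality holds in \eqref{eq:drop} for every $t$, and $w(t)=t$ for $t\leq\phi(F_1)$.
\end{itemize}
If $g\geq1$, Lemma~\ref{lem:genus}(b) also gives $h\geq2g-1$.

If there is no such surface, every interior surface of positive genus has genus $g$. So in all cases the $k$ surfaces have the same genus.

\medskip
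\noindent\textbf{3. An isolated extremum forces $k=0$.}
Suppose that the minimum is a point and that $k\geq1$. Then Step 2 applies. The weights at the minimum are $(1,1,1)$, so $X_t=\CP^2$ below the lowest interior critical value $c$. Up to deformation, the manifold $W$ of Lemma~\ref{lem:critical} at $c$ is an iterated blow-up of $\CP^2$. Let $H\in\U(W)$ be the class of a line. For $t\leq c$ we have $\Omega(t)=tH$ and $w(t)=t$. Hence \eqref{eq:anyA} holds for every $A\in\U(W)$ with $A\cdot H=1$.

Suppose first that level $c$ contains a fixed surface. For each such surface $F$, the curve $D_F$ is disjoint from the exceptional chains, so its class is a positive multiple of $H$. By adjunction, this multiple is at least $3$ if $F$ has positive genus. In either case $H\cdot D_F>d(F)$. Also $H\cdot Z_P=0$ for every $P$. So \eqref{eq:anyA} with $A=H$ makes \eqref{eq:drop} strict, which contradicts Step 2.

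Thus level $c$ contains only isolated fixed points, and $\delta(c)=0$. Let $P$ be one of them. It has index 2, since a point of index 4 would give a curve of negative square in $X_t=\CP^2$. So the chain of $P$ arises by successive blow-ups over a smooth point of $\CP^2$. Let $E$ be the total class of the first of these blow-ups, and put $A=H-E$. This is the fiber class of the one point blow-up of $\CP^2$, so $A\in\U(W)$ by Lemma~\ref{lem:blowup}. It has intersection number $1$ with the proper transform of the first exceptional sphere, and $0$ with all other spheres in the chains. So \eqref{eq:anyA} gives $\delta(c)\geq A\cdot Z_P>0$, again a contradiction.

Reversing the action gives the same conclusion for an isolated maximum. This completes the conditions in (A), (B) and (C).

\medskip
\noindent\textbf{4. The case $g\geq1$.}
By \eqref{eq:exact}, some interior surface has $f\cdot D_F\neq0$, so $k\geq1$. Together with Step 2, this gives (D) and (E), except for the last sentence of (E).

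So let $g\geq2$ and $n_2=0$, and suppose that the only interior surface $F$ of positive genus has genus $g$. Since $g<2g-1$, Lemma~\ref{lem:genus}(b) gives $f\cdot D_F=1$. By \eqref{eq:exact}, $\kappa_{min}+\kappa_{max}\leq1$, so both numbers are less than $1$. The minimum therefore lies in a 4-dimensional component $N$ of some $M^{\Z_m}$ with $m\geq2$. The maximum of $N$ has genus $g$, so it is $F$ or the maximum of $M$. Thus $N$ gives a marked curve of genus $g$ at every level in $(0,\phi(F))$. The same argument from the top applies to the levels in $(\phi(F),T)$, and at level $\phi(F)$ we have $D_F$. So at every level $\Delta$ has a component $C$ of genus $g$, and $f\cdot C\geq1$.

Here $W$ is an $S^2$ bundle, since there are no isolated fixed points. If $S$ were a fixed sphere, then $f\cdot D_S=0$, so $D_S$ would be a non-zero multiple of $f$. Then $D_S\cdot C\neq0$, which contradicts Lemma~\ref{lem:critical}(c). Hence $s=0$.

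\medskip
\noindent\textbf{5. The twist.}
Suppose that there are no isolated fixed points. Let $f_0,f_1\in\U(W)$ be the fiber classes at the bottom and at the top, and put $u_i(t)=\Omega(t)\cdot f_i$. Then $u_0\to0$ as $t\to0$, and $u_1\to0$ as $t\to T$. If $k+s=0$, these functions are affine and positive, so $f_0\neq f_1$. Thus the absence of a twist requires $k+s\geq1$.

Now suppose that $f_0\neq f_1$. Then $g=0$ by Lemma~\ref{lem:genus}(b). In the non-trivial $S^2$ bundle over $S^2$, the fiber class is the only class with square $0$ and $c_1=2$. So $W=S^2\times S^2$, and $f_0,f_1$ are the classes of the two factors. Every class in $\U(W)$ is a non-negative combination of them, so $w=\min(u_0,u_1)$. As $t\to0$, the function $u_1$ tends to the area of the minimum. So $u_0<u_1$ near $0$, and likewise $u_1<u_0$ near $T$.

Let $t_*$ be the first level at which $u_0=u_1$. Then $w'(t_*-)>u_1'(t_*-)$ and $w'(t_*+)\leq u_1'(t_*+)$. Hence
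\[
\delta(t_*)>u_1'(t_*-)-u_1'(t_*+)=\sum_{\phi(F)=t_*}\frac{f_1\cdot D_F}{a_Fb_F}.
\]
We claim that $f_1\cdot D_F\geq d(F)$ for every $F$ in this sum. For positive genus this is Lemma~\ref{lem:genus}(a). For a sphere, write $D_F=if_0+jf_1$. Adjunction gives $(i-1)(j-1)=0$, and $(i+j)u_0(t_*)=\int_F\omega>0$. So $i,j\geq0$, as claimed.

Thus \eqref{eq:drop} is strict at $t_*$. By Step 2, $k=0$, so all fixed components are spheres.

\medskip
\noindent\textbf{6. Existence.}
If $k+s\geq1$, Lemma~\ref{lem:moves}(a) raises $n_2$ and $n_4$ by any amount. Lemma~\ref{lem:moves}(b) raises $k$ by any amount if $k\geq1$, and raises $s$ by any amount if $s\geq1$. Neither changes $b_{min}$. So for $k+s\geq1$ it is enough to give the smallest cases.

\emph{Type} (A). For $s\geq1$, start from the quadric
\[
Q^3=\{z_0z_4+z_1z_3+z_2^2=0\}\subset\CP^4
\]
with weights $(0,1,1,1,2)$. Its fixed components are a point, a conic and a point. For $s=0$, blow up $\CP^3$ successively at $n_2-1$ torus fixed points, and take a generic subgroup $\C^*$ of the torus.

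\emph{Type} (B). For $s\geq1$, start from Example~\ref{ex:point}. For $s=0$, take $\CP^3$ with weights $(0,0,1,2)$, and blow up $n_2$ points of the minimum. Each blow-up adds two isolated fixed points, with weights $(1,-1,1)$ and $(2,-2,-1)$.

\emph{Type} (C) \emph{with $k=s=0$.} Take $Q^3$ with weights $(0,0,1,2,2)$, whose fixed components are two lines. Blow up $n_2$ points of the minimum, with the same effect as before. For $n_2=0$ there is a twist, by Step 5.

\emph{Type} (C) \emph{with $k+s\geq1$, and type} (D). For $k\geq1$, start from Example~\ref{ex:quadric}, and use Lemma~\ref{lem:moves}(c) if spheres are required. For $k=0$, start from Example~\ref{ex:quadric} with $g=h=0$. When $n_2=0$, these actions have no twist. For the twisted case with $s\geq1$, start from Example~\ref{ex:twist}.

\emph{Type} (E). For $k\geq2$, start from Example~\ref{ex:bundles}(a), and use Lemma~\ref{lem:moves}(c) if spheres are required. For $k=1$ and $s=0$, start from Example~\ref{ex:bundles}(b). For $k=1$, $s\geq1$ and $n_2\geq1$, start from Example~\ref{ex:bundles}(c).

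In each of Examples~\ref{ex:quadric} to \ref{ex:point}, $b_{min}$ is arbitrary. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In (i), all fixed components are points or spheres, and $\phi$ is perfect with even indices. The restrictions in (ii) follow from Lemma~\ref{lem:chain} and Steps 2 and 3. Every sequence of fractions as in (ii) arises from $0/1<1/1$ by repeatedly inserting mediants. So it is realized by applying Lemma~\ref{lem:moves}(b) to Example~\ref{ex:quadric}.
\end{proof}

\begin{remark}\label{rem:bmin}
The hypothesis $k+s\geq1$ in the last sentence of Theorem~\ref{thm2} cannot be removed. Suppose that the minimum is a sphere and that all other fixed points are isolated. We claim that $b_{min}\leq2$, whatever the value of $n_2$.

Split the normal bundle of the minimum into line bundles with weights $a_1,a_2$ and degrees $d_1,d_2$. The equivariant Todd genus is constant. By the fixed point formula \cite{AS}, it equals
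\[
\frac{1-\sum_id_iz^{a_i}/(1-z^{a_i})}{\prod_i(1-z^{a_i})}+\sum_P\prod_j\frac1{1-z^{\lambda_j(P)}},
\]
where the $\lambda_j(P)$ are the weights at $P$. The coefficient of $z$ in the expansion at $z=0$ must vanish. So $\sum_{a_i=1}(1-d_i)$ is the number of points of index 2 whose negative weight is $-1$, and in particular it is non-negative. If $a_i>1$, apply the same argument to the component of $M^{\Z_{a_i}}$ containing the minimum, with the action of $S^1/\Z_{a_i}$. This gives $1-d_i\geq0$. Hence $b_{min}=d_1+d_2\leq2$.
\end{remark}

\end{document}
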